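\documentclass[10pt]{amsart}

\usepackage[margin=1.5in]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Xcon}{X_{\mathrm{con}}}
\newcommand{\Xres}{X_{\mathrm{res}}}
\newcommand{\Pseq}{P_{\mathrm{seq}}}
\newcommand{\Pres}{P_{\mathrm{res}}}

\title[A short proof of finite-core exhaustion]{A Short Proof of Finite-Core
Exhaustion\\in Coded Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(X\) be the coded shift generated by a set of words \(\G\). Hedges proved
that if bi-infinite concatenations of generators decompose uniquely, then for
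each continuous potential the pressures of the subshifts generated by finite
subsets of \(\G\) converge to the sequential pressure. We give a short proof
that uses neither inducing nor countable-state thermodynamic formalism. It
consists of one bound on a partition sum, followed by the Borel--Cantelli lemma
and the Shannon--McMillan--Breiman theorem. Unique decomposition plays no part,
so the theorem holds for every generating set. The same bound also shortens the
proof of Hedges's counterexample to a conjecture of Burr, Das, Wolf, and Yang.
\end{abstract}

\keywords{Coded shifts, topological pressure, sequential pressure}
\subjclass[2020]{Primary 37B10; Secondary 37D35}

\maketitle

\section{Introduction}

A coded shift, in the sense of Blanchard and Hansel \cite{BH}, is obtained by
concatenating words from a given list in all possible ways and then taking the
closure. Keeping only finitely many of the words produces a sofic subshift,
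called a finite core. One would like to know how much of the pressure of the
coded shift can be seen in its finite cores.

Hedges \cite{Hedges} answered this question when concatenations decompose
uniquely: the cores see exactly the free energy of the measures that live on
the concatenations themselves. His proof passes to an induced system on a
countable alphabet. We prove the theorem directly on the original alphabet,
and the uniqueness hypothesis disappears along the way.

\subsection{Coded presentations}

Throughout, \(\A\) is a finite alphabet, \(\sigma\) is the left shift on
\(\A^\Z\), and \(\G\) is a nonempty set of nonempty words over \(\A\), called
generators. A \emph{decomposition} of \(x\in\A^\Z\) is a set of integers
\(\cdots<k_{-1}<k_0<k_1<\cdots\), its \emph{boundaries}, such that
\(x_{[k_i,k_{i+1})}\in\G\) for all \(i\). Let \(\Xcon(\G)\) be the set of points
that have a decomposition, and put
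\[
 X=X(\G)=\overline{\Xcon(\G)},\qquad \Xres(\G)=X\setminus\Xcon(\G).
\]
If no point has two decompositions, \(\G\) is said to \emph{uniquely represent}
\(\Xcon(\G)\). List the generators in any order, and let \(F_m\) be the set of
the first \(m\) of them (with \(F_m=\G\) if \(m>|\G|\)). The \emph{finite cores}
are the subshifts \(X_m=X(F_m)\).

Given \(\varphi\in C(X)\), the \emph{free energy} of an invariant Borel
probability measure \(\mu\) on \(X\) is \(h_\mu(\sigma)+\int\varphi\,d\mu\). For a
subshift \(Y\subset X\), the pressure \(P_Y(\varphi)\) is the supremum of free
energy over the invariant measures carried by \(Y\). An invariant measure is
\emph{sequential} if almost every point lies in \(\Xcon(\G)\), and
\emph{residual} if almost every point lies in \(\Xres(\G)\). The suprema of free
energy over these two classes are denoted by \(\Pseq(\varphi,\G)\) and
\(\Pres(\varphi,\G)\). As usual, ``almost every'' means outside some Borel null
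set, so we need not know whether \(\Xcon(\G)\) is Borel. Under unique
representation it is \cite{KSW}, and these are the definitions of
\cite{Hedges}.

The following is \cite[Theorem~1.1]{Hedges}, with the assumption of unique
representation removed.

\begin{theorem}[Finite-core exhaustion]\label{thm:main}
For every generating set \(\G\) and every \(\varphi\in C(X)\),
\[
 \Pseq(\varphi,\G)=\sup_{m\geq1}P_{X_m}(\varphi)
 =\lim_{m\to\infty}P_{X_m}(\varphi).
\]
Hence the limit does not depend on how \(\G\) is listed, and it equals
\(P_X(\varphi)\) exactly when \(P_X(\varphi)=\Pseq(\varphi,\G)\).
\end{theorem}

Under unique representation, Burr, Das, Wolf, and Yang
\cite[Theorem~A]{BDWY} proved that \(P_{X_m}(\varphi)\to P_X(\varphi)\) for
uniform limits of potentials with \(\Pseq>\Pres\). Hedges obtains the identity
for all potentials by refining their method. He reduces to locally constant
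potentials and ergodic measures, induces on generator boundaries by means of the
Lusin--Souslin theorem and the formulas of Kac and Abramov, approximates the
pressure of a countable full shift by finite alphabets, and lifts the resulting
measures back. None of these steps occurs below. We group the finite
concatenations by their total length \(n\). Those of length \(n\) can be
concatenated freely inside one finite core, which bounds their partition sum.
On the other hand, a point with a boundary at the origin begins with such a
word for infinitely many \(n\). The Borel--Cantelli lemma turns these two
observations into a bound on free energy.

The ingredients have well-known precedents. In formal language theory, Staiger
showed that the growth rate of the monoid generated by \(\G\) is approximated by
its finitely generated submonoids \cite{Staiger88}, and that it gives the
Hausdorff dimension of the set of one-sided infinite concatenations
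\cite{Staiger93}. Bowen \cite{Bowen} bounded the entropy of a measure by the
dimension-like entropy of any set of full measure, and Pesin and Pitskel'
\cite{PP} extended this to pressure. For \(\varphi=0\), our argument is in effect
a direct combination of the ideas of Staiger and Bowen, although it quotes none
of these results. Freely concatenating orbit segments of equal length is
familiar from Katok's horseshoes \cite{Katok}, and applying Borel--Cantelli to a
likelihood ratio is a standard device of information theory; see \cite{AC}.
For other counting arguments in coded shifts, see Pavlov \cite{Pavlov}.

Our partition-sum bound also simplifies the second theorem of \cite{Hedges}.
Write \(\operatorname{FSP}(X,\G)\) for the set of potentials with
\(\Pseq=P_X\), and \(\operatorname{FSSP}(X,\G)\) for the uniform closure of the
set of potentials with \(\Pseq>\Pres\). It was conjectured in \cite{BDWY} that
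the two sets coincide.

\begin{theorem}[Hedges's counterexample]\label{thm:dyck}
The shift \(X=\{+,-\}^\Z\) has a generating set \(\G_D\), uniquely representing
its concatenation set, for which \(\Pseq(0,\G_D)=P_X(0)=\log2\) and
\[
 \Pres(\varphi,\G_D)=P_X(\varphi)\qquad\text{for all }\varphi\in C(X).
\]
Thus \(0\in\operatorname{FSP}(X,\G_D)\), while
\(\operatorname{FSSP}(X,\G_D)\) is empty.
\end{theorem}

Section~\ref{sec:prelim} fixes notation and states the textbook results that we
use. Section~\ref{sec:proofs} proves both theorems. We do not revisit the
applications to computability given in \cite{Hedges}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words and weights}

We write \(\Lcal_n(Y)\) for the set of words of length \(n\) occurring in a
subshift \(Y\), and \(F^*\) for the set of finite concatenations of words from
\(F\). If \(F\) is finite, then \(\Xcon(F)\) is a union of finitely many shifts of
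the image of the compact space \(F^\Z\) under the continuous map
\(y\mapsto\cdots y_{-1}.y_0y_1\cdots\). It is therefore closed:
\begin{equation}\label{eq:closed}
 X(F)=\Xcon(F)\qquad\text{for finite }F.
\end{equation}

Fix \(\varphi\in C(X)\) and let
\(S_n\varphi=\sum_{j=0}^{n-1}\varphi\circ\sigma^j\). For \(w\in\Lcal_n(X)\) and
\(W\subset\Lcal_n(X)\), define
\[
 [w]=\{x\in X:x_{[0,n)}=w\},\qquad
 \omega(w)=\exp\Bigl(\min_{[w]}S_n\varphi\Bigr),\qquad
 \omega(W)=\sum_{w\in W}\omega(w).
\]
Let \(v_k\) be the supremum of \(|\varphi(x)-\varphi(y)|\) over pairs that agree
on \([-k,k]\). Uniform continuity gives \(v_k\to0\). If \(x,y\in[w]\) and
\(0\leq j<n\), then \(\sigma^jx\) and \(\sigma^jy\) agree on \([-k,k]\) for
\(k=\min(j,n-1-j)\). Hence, uniformly in \(x\in X\),
\begin{equation}\label{eq:variation}
 0\leq S_n\varphi(x)-\log\omega(x_{[0,n)})\leq2\sum_{k<n}v_k=o(n).
\end{equation}

\subsection{Classical theorems}

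The variational principle \cite[Chapter~9]{Walters} says that, for a subshift
\(Y\subset X\), the pressure \(P_Y(\varphi)\) is the exponential growth rate of
\(\sum_{w\in\Lcal_n(Y)}\exp(\max_{Y\cap[w]}S_n\varphi)\). By
\eqref{eq:variation}, this reads
\begin{equation}\label{eq:pressure}
 P_Y(\varphi)=\lim_{n\to\infty}\frac1n\log\omega(\Lcal_n(Y)).
\end{equation}

Let \(\mu\) be an invariant probability measure on \(X\), not necessarily
ergodic. By Birkhoff's theorem, \(\frac1nS_n\varphi\) converges almost
everywhere to an invariant function with integral \(\int\varphi\,d\mu\). By the
Shannon--McMillan--Breiman theorem \cite[Chapter~2]{PU},
\(-\frac1n\log\mu[x_{[0,n)}]\) converges almost everywhere to an invariant
function with integral \(h_\mu(\sigma)\). Adding the two limits and using
\eqref{eq:variation}, we get an integrable function \(f\), with
\(f\circ\sigma=f\) almost everywhere, such that
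\begin{equation}\label{eq:local}
 f(x)=\lim_{n\to\infty}\frac1n\log\frac{\omega(x_{[0,n)})}{\mu[x_{[0,n)}]}
 \ \text{ a.e.},\qquad
 \int f\,d\mu=h_\mu(\sigma)+\int\varphi\,d\mu.
\end{equation}

\section{Finite cores and sequential pressure}\label{sec:proofs}

\subsection{Exhaustion by finite cores}

Both theorems rest on the following bound.

\begin{lemma}[Blocks of equal length]\label{lem:blocks}
Let \(Y\subset X\) be a subshift and let \(W\subset\A^n\). If every word of
\(W^*\) occurs in \(Y\), then \(\omega(W)\leq e^{nP_Y(\varphi)}\).
\end{lemma}

\begin{proof}
Since the words of \(W\) all have length \(n\), different tuples
\((w_1,\ldots,w_k)\in W^k\) spell different words of \(\Lcal_{kn}(Y)\). The
minimum of a sum is at least the sum of the minima, so
\(\omega(w_1\cdots w_k)\geq\omega(w_1)\cdots\omega(w_k)\). Therefore
\(\omega(\Lcal_{kn}(Y))\geq\omega(W)^k\). Take \(k\)-th roots, let
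\(k\to\infty\), and apply \eqref{eq:pressure}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put \(W_n=\G^*\cap\A^n\) and \(p=\sup_{n\geq1}\frac1n\log\omega(W_n)\). Some
\(W_n\) is nonempty, so \(p>-\infty\). We show that
\begin{equation}\label{eq:chain}
 p\leq\sup_{m\geq1}P_{X_m}(\varphi)\leq\Pseq(\varphi,\G)\leq p.
\end{equation}
This suffices, because the cores increase with \(m\).

Each \(W_n\) is finite, so it lies in \(F_m^*\) for some \(m\).
Lemma~\ref{lem:blocks} with \(Y=X_m\) gives the first inequality, and shows that
\(p\) is finite. The second holds because \(X_m\subset\Xcon(\G)\) by
\eqref{eq:closed}.

For the third, let \(\mu\) be sequential and let \(f\) be as in
\eqref{eq:local}. Let \(B_n\) be the union of the cylinders \([w]\) with
\[
 w\in W_n\quad\text{and}\quad\mu[w]\leq n^{-2}e^{-np}\,\omega(w).
\]
Then \(\mu(B_n)\leq n^{-2}e^{-np}\omega(W_n)\leq n^{-2}\). By the
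Borel--Cantelli lemma, there is a null set \(N\) such that every \(x\notin N\)
lies in only finitely many \(B_n\), belongs to \(\Xcon(\G)\), satisfies the limit
formula in \eqref{eq:local}, and has \(f(\sigma x)=f(x)\). Replacing \(N\) by the
union of its shifts, we may assume that \(N\) is invariant.

Take \(x\notin N\), choose a decomposition of \(x\), and let \(y\notin N\) be a
shift of \(x\) that puts a boundary at the origin. Each later boundary \(n\)
gives \(y_{[0,n)}\in W_n\). For all but finitely many of these \(n\) we also have
\(y\notin B_n\), and so
\[
 \frac1n\log\frac{\omega(y_{[0,n)})}{\mu[y_{[0,n)}]}<p+\frac{2\log n}{n}.
\]
Thus \(f(x)=f(y)\leq p\). Integrating gives
\(h_\mu(\sigma)+\int\varphi\,d\mu\leq p\), which proves \eqref{eq:chain}.
\end{proof}

\subsection{Separating FSP from FSSP}

Let \(\A=\{+,-\}\). The \emph{height} \(H(w)\) of a word is its number of pluses
minus its number of minuses. For \(x\in\A^\Z\), define \(H_x:\Z\to\Z\) by
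\(H_x(0)=0\) and \(H_x(j)-H_x(i)=H(x_{[i,j)})\) for \(i<j\).

The generating set below, and the first two paragraphs of the proof, follow
\cite[Section~3.2]{Hedges}. The simplification is in the last paragraph, where
Lemma~\ref{lem:blocks} replaces a random perturbation of an equilibrium state.

\begin{proof}[Proof of Theorem~\ref{thm:dyck}]
Let \(\G_D\) consist of the nonempty words of height zero whose nonempty proper
prefixes have positive height. In any decomposition of \(x\), the function
\(H_x\) is constant on the boundaries and larger elsewhere. The boundaries are
thus the points where \(H_x\) attains its minimum. So decompositions are unique,
and \(H_x\) is bounded below whenever \(x\in\Xcon(\G_D)\).

Cutting at the returns to height zero shows that \(\G_D^*\) is the set of Dyck
words, that is, words of height zero with no prefix of negative height. Any
\(u\in\A^n\) occurs in the Dyck word \({+}^n\,u\,{-}^{n+H(u)}\), so
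\(X(\G_D)=\A^\Z\). The number of Dyck words of length \(2n\) is
\[
 \frac1{n+1}\binom{2n}{n}\geq\frac{4^n}{(n+1)(2n+1)}.
\]
For the zero potential \(\omega\) counts words, so \eqref{eq:chain} gives
\(\Pseq(0,\G_D)\geq\log2=P_X(0)\), and equality follows.

Now let \(\varphi\in C(X)\) and let \(n\) be odd. No word of length \(n\) has
height zero, so the sign of the height splits \(\A^n\) into two classes. Choose a
class \(U\) with \(\omega(U)\geq\frac12\omega(\A^n)\). By \eqref{eq:closed}, each
\(x\in X(U)\) is a bi-infinite concatenation of words from \(U\). Along their
boundaries the integer-valued function \(H_x\) is strictly monotone, and hence
unbounded below. Therefore \(X(U)\subset\Xres(\G_D)\), and
Lemma~\ref{lem:blocks} yields
\[
 P_X(\varphi)\geq\Pres(\varphi,\G_D)\geq P_{X(U)}(\varphi)
 \geq\frac1n\log\frac{\omega(\A^n)}2.
\]
By \eqref{eq:pressure}, the right side tends to \(P_X(\varphi)\) as
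\(n\to\infty\) through odd values. In particular, no potential satisfies
\(\Pseq>\Pres\).
\end{proof}

\begin{remark}[Ambiguous presentations]
Without unique representation, a sequential measure may have no induced measure
on \(\G^\Z\), so the argument of \cite{Hedges} does not carry over as it stands.
For example, let \(\G\) be the set of all words of height one. The fair-coin
measure is sequential: by recurrence of simple random walk, almost every \(x\)
admits integers \(\cdots<k_{-1}<k_0<k_1<\cdots\) with \(H_x(k_i)=i\). Yet it is
not the image of any invariant probability measure on the tower over \(\G^\Z\)
with roof \(|y_0|\). Such a measure would give the base some mass \(b>0\). Since
the heights of the letters in each column sum to one, its image would have
\(\int H(x_0)\,d\mu=b\), whereas this integral is zero for the fair coin.
\end{remark}

\end{document}
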